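\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\alph*)}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}\ }
\allowdisplaybreaks

\title{Sampling Dynamics in Stable Games:\\ Sharp Sample Size Requirements and the Value of Logit Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine how many observations agents need in order to learn an approximate Nash equilibrium in stable population games. Revising agents observe $k$ opponents and choose among $n$ actions with logit noise $\eta\ge0$. For all $n$ and $k$ above an absolute constant, the worst long-run Nash gap is, up to absolute constant factors,
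$\min\{1,\ \eta\log n+\min\{1/(k\eta),\sqrt{n/k}\}\}$.
The upper bound holds in every normalized smooth stable game, from every initial state. The lower bound holds in zero-sum games, from an open set of initial states, because the variance premium can sustain a traveling wave. Best responders thus need on the order of $n/\varepsilon^2$ observations to reach an $\varepsilon$-equilibrium, although on the order of $\log n/\varepsilon^2$ observations make every sampling equilibrium an $\varepsilon$-equilibrium. Logit noise of the right size removes this exponential difference. In strictly stable linear games with an interior equilibrium, we also prove exact global convergence for large samples, uniformly in the noise level.
\end{abstract}

\section{Introduction}

A model of learning supports Nash equilibrium only if it passes two tests. Its \emph{stationary states} must be close to equilibrium, and its \emph{trajectories} must lead there. When agents know the population state, best response and low-noise logit choice pass both tests in every stable game. This class includes zero-sum games, congestion games with increasing costs, and linear games with an interior evolutionarily stable strategy.

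Much less is known when agents see only a sample. In the sampling logit model of Osawa (2026), a revising agent observes $k$ opponents and makes a logit choice with noise level $\eta$ against what she has seen. At $\eta=0$ this is the sampling best response dynamic of Oyama, Sandholm, and Tercieux (2015). Osawa shows that sampling gives a \emph{variance premium} to actions whose inferred payoffs are noisy, and he leaves the analysis of general $n$-action stable games open. The classical convergence proofs do not apply, because the distribution of the sampling error moves with the population state.

This study determines, up to constant factors, how much of the classical conclusion survives. We measure distance from equilibrium by the \emph{Nash gap}, the average gain from switching to a best response. With normalized payoffs, and for $n$ and $k$ above an absolute constant, the worst long-run gap over stable games with at most $n$ actions is of order
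\begin{equation}
R(n,k,\eta)\equiv\min\Bigl\{1,\ \eta\log n+\min\Bigl\{\frac1{k\eta},\sqrt{\frac nk}\Bigr\}\Bigr\}.
\label{eq:rate}
\end{equation}

Our first main result is the upper bound. It has explicit constants and holds for every $n$, $k$, $\eta$, and initial state. It allows nonlinear payoffs, boundary equilibria, and continua of equilibria. The effect of the initial state decays as $e^{-t}$, where $t$ counts revisions per agent.

Our second main result shows that the bound cannot be improved. We construct a zero-sum game, based on an all-pay auction, in which the variance premium holds revising agents at a bid until it is overcrowded. They then move to the next bid, and the process repeats. From an open set of initial states, the population circles through the bids forever with a gap of order $\sqrt{n/k}$.

Together, these results separate the two tests. Every sampling equilibrium has gap $O(\sqrt{\log n/k})$, so logarithmically many observations suffice for the first test. Best responders need linearly many for the second. Adding logit noise of order $1/\sqrt{k\log n}$ brings the requirement back to a logarithmic one. Imprecise choice can therefore substitute for an exponential increase in information.

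\subsection*{Related literature}

The results draw on three bodies of work.

First, earlier global results on learning from samples mainly concern two-action games or games with a dominance structure. Kaniovski and Young (1995) prove convergence of fictitious play with sampling in $2\times2$ games. Kreindler and Young (2013), Salant and Cherry (2020), and Arigapudi, Heller, and Schreiber (2023) also focus on binary choices. Sandholm (2001) and Oyama et al.\ (2015) prove almost global convergence to $p$-dominant and iterated $p$-dominant equilibria. The closest study is Osawa (2026). His Theorem 3 and Proposition 2 give local uniqueness and local stability near an interior equilibrium of a strictly stable linear game when $\sqrt k\eta$ has a positive finite limit. Theorem \ref{thm:exact} below makes these conclusions global and removes the restriction on $\eta$.

Second, the full-information theory is due to Hofbauer (2000) and Hofbauer and Sandholm (2002, 2007, 2009). They show that best response dynamics, with or without state-independent payoff shocks, converge globally in stable games. Our Lyapunov function starts from theirs, and Theorem \ref{thm:wave} shows that their conclusion fails for the shocks generated by sampling. Our wave resembles the price cycles in Hopkins and Seymour (2002) and Lahkar (2011). Those cycles occur under full information, whereas ours is created by sampling.

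Finally, several tools come from algorithmic game theory and online learning. The logarithmic bound for stationary states is a variant of the sampling argument of Alth\"ofer (1994) and Lipton, Markakis, and Mehta (2003). Expected maxima serve as potential functions in Abernethy, Lee, Sinha, and Tewari (2014). Haghtalab, Han, Shetty, and Yang (2022) control the effect of one added observation through total variation distance, and square-root regularizers are familiar from bandit problems (Audibert and Bubeck, 2009). A related contrast between exponential weights and best responses is known for computation in zero-sum games (Grigoriadis and Khachiyan, 1995; Hazan and Koren, 2016). Those results concern running time, while our lower bound persists over an infinite horizon.

\section{Model}

\subsection{Population games}

A unit mass of agents chooses among $n\ge2$ actions. Let $X$ be the simplex in $\R^n$, with vertices $e_i$ and tangent space $T\equiv\{h:\sum_ih_i=0\}$. A game is a payoff function $F:X\to\R^n$. It is \emph{linear} if $F(x)=Ax$, and \emph{zero-sum} if in addition $A^\top=-A$. It is \emph{stable} if
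\[
\la h,DF(x)h\ra\le0\qquad\forall x\in X,\ h\in T,
\]
and a linear game is \emph{strictly stable} if the inequality is strict for $h\ne0$. A \emph{potential game} has a function $f$ with $Df(x)h=\la F(x),h\ra$ for all $h\in T$.

Quantitative statements require a unit of payoff. We call $F$ \emph{normalized} if it is $C^3$ near $X$ and, for all $i$, $x\in X$, and $h_1,h_2,h_3\in X-X$,
\begin{equation}
|F_i(x)|\le1,\qquad |D^rF_i(x)[h_1,\dots,h_r]|\le2\quad(r=1,2,3).
\label{eq:norm}
\end{equation}
Every linear game with $|a_{ij}|\le1$ is normalized, and every $C^3$ game has a normalized positive multiple. The \emph{Nash gap} is
\[
g(x)\equiv\max_iF_i(x)-\la x,F(x)\ra\ge0 .
\]
It vanishes exactly at Nash equilibria. A state with $g(x)\le\varepsilon$ is an \emph{$\varepsilon$-equilibrium}.

\subsection{Choice from a finite sample}

For $\eta>0$, let $\Lambda^\eta_i(u)\equiv e^{u_i/\eta}/\sum_je^{u_j/\eta}$. Let $\Lambda^0(u)$ be uniform on the maximizers of $u$. A revising agent draws $k\ge1$ actions independently from $x$, forms their empirical distribution $w$, and chooses according to $P(w)\equiv\Lambda^\eta(F(w))$. The aggregate choice rule is the polynomial map $L(x)\equiv\E[P(w)]$, and the \emph{sampling logit dynamic} is
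\begin{equation}
\dot x=L(x)-x.\tag{SLD}\label{eq:SLD}
\end{equation}
Its rest points are the \emph{sampling logit equilibria} (SLE). At $\eta=0$ they are sampling equilibria in the sense of Osborne and Rubinstein (2003). Throughout, $1/(k\eta)=\infty$ when $\eta=0$.

The following elementary bounds serve as a benchmark. Proofs of all results are collected in Appendix \ref{app}.

\begin{proposition}[Stationary states and potential games]\label{prop:static}
Let $F$ be normalized.
\begin{enumerate}
\item Every SLE satisfies $g(x)\le\eta\log n+4\sqrt{\log n/k}$.
\item If $F$ is a potential game, every solution of \eqref{eq:SLD} satisfies
\[
\frac1t\int_0^tg(x(s))\,ds\le\eta\log n+4\sqrt{\frac{\log n}k}+\frac2t .
\]
\end{enumerate}
\end{proposition}

In both bounds the number of actions enters logarithmically, and logit noise appears only as a cost. Neither feature carries over to trajectories in stable games.

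\section{Global convergence in stable games}

\subsection{A bound for all sample sizes}

Define
\[
B(n,k,\eta)\equiv\eta\log n+9\sqrt{\frac{\log n}{k}}+\min\Bigl\{\frac4{k\eta},\,10\sqrt{\frac nk}\Bigr\}.
\]

\begin{theorem}[Convergence to approximate equilibrium]\label{thm:upper}
Let $F$ be a normalized stable game, and let $k\ge1$ and $\eta\ge0$. Every solution of \eqref{eq:SLD} satisfies
\[
g(x(t))\le e^{-t}g(x(0))+B(n,k,\eta)\qquad\forall t\ge0 .
\]
For $\eta=0$, the bound holds under arbitrary, possibly time-varying, tie-breaking.
\end{theorem}

The first two terms of $B$ are the static errors already present in Proposition \ref{prop:static}. The third is dynamic, and we now explain its source.

\subsection{The influence of one observation}

Let $w^j$ be the empirical distribution after the first observation has been replaced by action $j$. Define the \emph{influence} of $j$ by
\[
\iota_j(x)\equiv\|L^j(x)-L(x)\|_1,\qquad L^j(x)\equiv\E[P(w^j)].
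\]
Under sampling, the derivative of the classical Lyapunov function acquires an error of at most $2\sum_jL_j(x)\iota_j(x)$, in addition to the static errors. The danger is thus that agents are switching to the very actions whose observation most changes the choices of others. Influence is limited in two ways.

\begin{lemma}[Bounds on influence]\label{lem:influence}
In a normalized game,
\[
\iota_j(x)\le\min\Bigl\{\frac2{k\eta},\ \sqrt{\frac5{kx_j+1}}\Bigr\}.
\]
\end{lemma}

The first bound says that a noisy agent barely reacts to one observation. The second says that one more sighting of a common action is hidden by sampling error. A rare action can be very influential, but it stops being rare if agents keep switching to it. The proof of Theorem \ref{thm:upper} accounts for this by subtracting
\begin{equation}
H(x)\equiv\frac{10}k\sum_j\bigl(\sqrt{kx_j+1}-1\bigr)\in\bigl[0,10\sqrt{n/k}\bigr]
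\label{eq:H}
\end{equation}
from the Lyapunov function. The same function covers random sample sizes, as in Oyama et al.\ (2015), and finite populations, as in Kreindler and Young (2013).

\begin{corollary}\label{cor:ext}
Let $F$ be a normalized stable game.
\begin{enumerate}
\item If each revising agent draws $(k,\eta)$ from a finitely supported distribution, Theorem \ref{thm:upper} holds with $B$ replaced by its expectation.
\item If $M$ agents revise at independent unit-rate Poisson times and sample with replacement from the whole population, then for all $t\ge0$,
\[
\E[g(x(t))]\le e^{-t}g(x(0))+B(n,k,\eta)+10k/M .
\]
\end{enumerate}
\end{corollary}

\subsection{Exact convergence for large $k$}

In a fixed strictly stable linear game with an interior equilibrium, Theorem \ref{thm:upper} brings every trajectory within $O(\eta+k^{-1/2})$ of that equilibrium. This is the scale on which Osawa's local Gaussian--Gumbel analysis operates, so the two arguments can be joined.

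\begin{theorem}[Global stability]\label{thm:exact}
Consider a strictly stable linear game with an interior Nash equilibrium. There is $k^*<\infty$ such that, for all $k\ge k^*$ and all $\eta\ge0$, the SLE is unique and globally asymptotically stable under \eqref{eq:SLD}.
\end{theorem}

The threshold $k^*$ depends on the game. The next section shows that no sample size, however large, guarantees convergence in all stable games.

\section{Cycles sustained by the variance premium}\label{sec:wave}

\subsection{An auction with a side game}

Fix an integer $N$ and an even integer $d$. An action is a pair $(i,\alpha)$ consisting of a \emph{bid} $i\in\{0,\dots,N-1\}$ and a vector of \emph{coins} $\alpha\in\{-1,1\}^d$. There are $n=2^dN$ actions. Define the skew-symmetric matrix $J$ by $(J\beta)_{2r-1}=\beta_{2r}$ and $(J\beta)_{2r}=-\beta_{2r-1}$. The payoffs are
\begin{equation}
a_{(i,\alpha),(j,\beta)}=\lambda\Bigl(\sgn(i-j)-\frac{2(i-j)}N\Bigr)+\mathbf 1_{\{i=j\}}\frac{\la\alpha,J\beta\ra}d,
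\qquad
\lambda\equiv\frac1{100}\sqrt{\frac{2N}{\pi k}} .
\label{eq:game}
\end{equation}
The first term is strategically equivalent to an all-pay auction. The second says that tied bidders play $d$ games of matching pennies, half in each role. For $k\ge N$, this is a normalized zero-sum game. The uniform distribution is both a Nash equilibrium and an SLE.

\begin{theorem}[Persistent waves]\label{thm:wave}
There are absolute constants $d$, $N_0$, $q_0\ge1$, and $\eta_0>0$ with the following property. Suppose that
\[
N\ge N_0,\qquad k\ge q_0N,\qquad 0\le\eta\le\eta_0/\sqrt{Nk}.
\]
Then, in the zero-sum game \eqref{eq:game}, there is a nonempty relatively open subset of $X$ from which every solution of \eqref{eq:SLD} satisfies the following.
\begin{enumerate}
\item $g(x(t))\ge\frac1{2000}\sqrt{N/k}$ for all $t\ge0$.
\item The share of agents whose bids lie in any given block of $\lfloor N/3\rfloor$ consecutive bids has upper limit at least $0.9$ and lower limit at most $0.1$ as $t\to\infty$.
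\end{enumerate}
\end{theorem}

Taking $N=N_0$ gives nonconvergence for arbitrarily large samples with a fixed number of actions. Under full information, the logit dynamic converges in each of these games for every $\eta>0$ (Hofbauer and Sandholm, 2007).

\subsection{How the wave moves}

We describe the mechanism informally. Let $y_j$ be the share of bid $j$, and put $m_j\equiv Ny_j$. In units of $\lambda/N$, the auction payoff of bid $i$ is
\[
v_i(m)\equiv\sum_j\Bigl(\sgn(i-j)-\frac{2(i-j)}N\Bigr)m_j .
\]
The coefficient equals $1-2p/N$ when $i-j\equiv p \pmod N$ with $0<p<N$. We therefore arrange the bids on a circle and read indices modulo $N$. Then
\begin{equation}
v_{j+1}-v_j=m_j+m_{j+1}-2,\qquad\sum_jv_j=0 .
\label{eq:diff}
\end{equation}

Suppose that coins are uniformly distributed at each bid, so that the side game is worth nothing. A sample still shows chance imbalances among the coins at bid $j$, and the agent believes that she can exploit them by bidding $j$. This variance premium is proportional to $\sqrt{m_j}$, and it is nearly deterministic when $d$ and $k/N$ are large. Agents then act as if they maximized the virtual payoff
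\begin{equation}
V_j(m)\equiv v_j(m)+\kappa\sqrt{m_j},\qquad\kappa\equiv100 .
\label{eq:V}
\end{equation}

If bid $j+1$ is unused, then $V_{j+1}-V_j=m_j-\kappa\sqrt{m_j}-2$. Fully informed agents would prefer $j+1$ as soon as $m_j$ exceeds $2$. Sampling agents stay until $m_j$ is about $\kappa^2$. The front of the wave is therefore slow, and the crowd left at a bid has almost vanished by the time the front returns. The distribution of bids never flattens.

\section{Sample size requirements}

Let $\mathcal G(n,k,\eta)$ be the supremum of $\limsup_{t\to\infty}g(x(t))$ over all normalized stable games with at most $n$ actions and all solutions of \eqref{eq:SLD}. Recall $R$ from \eqref{eq:rate}.

\begin{theorem}[The sharp rate]\label{thm:rate}
There are absolute constants $c>0$ and $n_0$ such that, for all $n,k\ge n_0$ and all $\eta\ge0$,
\[
c\,R(n,k,\eta)\le\mathcal G(n,k,\eta)\le19\,R(n,k,\eta).
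\]
Moreover, some normalized zero-sum game with at most $n$ actions has a nonempty open set of initial states from which $\liminf_{t\to\infty}g(x(t))\ge c\,R(n,k,\eta)$.
\end{theorem}

Apart from the truncation at one, there are three regimes. For $\eta$ below $1/\sqrt{nk}$, noise is too weak to matter and the rate is $\sqrt{n/k}$. Between $1/\sqrt{nk}$ and $1/\sqrt{k\log n}$, the rate is $1/(k\eta)$, which is the order of the variance premium in Osawa's expansion. In this range, \emph{more} noise improves the guarantee. Above it, the direct cost of mistakes, $\eta\log n$, dominates.

\begin{corollary}[The value of logit noise]\label{cor:samples}
Let $n\ge n_0$ and $0<\varepsilon<c$, and consider sample sizes $k\ge n_0$. Up to absolute constant factors, the least $k$ for which $\mathcal G(n,k,\eta)\le\varepsilon$ is
\begin{enumerate}
\item $n/\varepsilon^2$ if $\eta=0$;
\item $\log n/\varepsilon^2$ if $\eta$ can be chosen freely. This order is attained at $\eta=2/\sqrt{k\log n}$.
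\end{enumerate}
\end{corollary}

\begin{example}
The contrast appears within a single game. Take \eqref{eq:game} with $k=\lceil q_0N\rceil$ and $N$ large. At $\eta=0$, every SLE has gap $O(\sqrt{\log n/n})$, yet an open set of trajectories keeps a gap above a positive absolute constant forever. With the same game and the same sample size, setting $\eta=2/\sqrt{k\log n}$ brings every trajectory to a gap of $O(\sqrt{\log n/n})$.
\end{example}

\section{Concluding remarks}

Stable games continue to guide sampling agents toward equilibrium, but the information they require cannot be read from the stationary states. It is governed by the influence of single observations, which logit noise suppresses.

Some limits of the analysis should be stated. The constants in the upper bound are small, while those in the lower bound are extremely unfavorable. Theorem \ref{thm:rate} identifies orders of growth and does not say how many actions are needed before waves appear in practice. It is also a worst-case statement, and the game attaining it depends on $k$ through the stakes $\lambda$. Finally, we do not characterize the individual stable games, beyond those in Theorem \ref{thm:exact}, in which convergence is exact for all large samples.

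\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Abernethy, J., C. Lee, A. Sinha, and A. Tewari (2014). Online linear optimization via smoothing. \emph{COLT}.
\item Alth\"ofer, I. (1994). On sparse approximations to randomized strategies and convex combinations. \emph{Linear Algebra and its Applications} 199, 339--355.
\item Arigapudi, S., Y. Heller, and A. Schreiber (2023). Heterogeneous noise and stable miscoordination. arXiv:2305.10301.
\item Audibert, J.-Y., and S. Bubeck (2009). Minimax policies for adversarial and stochastic bandits. \emph{COLT}.
\item Grigoriadis, M. D., and L. G. Khachiyan (1995). A sublinear-time randomized approximation algorithm for matrix games. \emph{Operations Research Letters} 18, 53--58.
\item Haghtalab, N., Y. Han, A. Shetty, and K. Yang (2022). Oracle-efficient online learning for beyond worst-case adversaries. arXiv:2202.08549.
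\item Hazan, E., and T. Koren (2016). The computational power of optimization in online learning. \emph{STOC}.
\item Hofbauer, J. (2000). From Nash and Brown to Maynard Smith: Equilibria, dynamics and ESS. \emph{Selection} 1, 81--88.
\item Hofbauer, J., and W. H. Sandholm (2002). On the global convergence of stochastic fictitious play. \emph{Econometrica} 70, 2265--2294.
\item Hofbauer, J., and W. H. Sandholm (2007). Evolution in games with randomly disturbed payoffs. \emph{Journal of Economic Theory} 132, 47--69.
\item Hofbauer, J., and W. H. Sandholm (2009). Stable games and their dynamics. \emph{Journal of Economic Theory} 144, 1665--1693.
\item Hopkins, E., and R. M. Seymour (2002). The stability of price dispersion under seller and consumer learning. \emph{International Economic Review} 43, 1157--1190.
\item Kaniovski, Y. M., and H. P. Young (1995). Learning dynamics in games with stochastic perturbations. \emph{Games and Economic Behavior} 11, 330--363.
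\item Kreindler, G. E., and H. P. Young (2013). Fast convergence in evolutionary equilibrium selection. \emph{Games and Economic Behavior} 80, 39--67.
\item Lahkar, R. (2011). The dynamic instability of dispersed price equilibria. \emph{Journal of Economic Theory} 146, 1796--1827.
\item Lipton, R. J., E. Markakis, and A. Mehta (2003). Playing large games using simple strategies. \emph{ACM EC}.
\item McDiarmid, C. (1989). On the method of bounded differences. \emph{Surveys in Combinatorics}, 148--188.
\item Osawa, M. (2026). Sampling logit equilibrium and endogenous payoff distortion. arXiv:2603.09539.
\item Osborne, M. J., and A. Rubinstein (2003). Sampling equilibrium, with an application to strategic voting. \emph{Games and Economic Behavior} 45, 434--441.
\item Oyama, D., W. H. Sandholm, and O. Tercieux (2015). Sampling best response dynamics and deterministic equilibrium selection. \emph{Theoretical Economics} 10, 243--281.
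\item Salant, Y., and J. Cherry (2020). Statistical inference in games. \emph{Econometrica} 88, 1725--1752.
\item Sandholm, W. H. (2001). Almost global convergence to $p$-dominant equilibrium. \emph{International Journal of Game Theory} 30, 107--116.
\end{list}}

\appendix
\section{Proofs}\label{app}

\head{Preliminaries}
Let $\phi^\eta(u)\equiv\eta\log\sum_ie^{u_i/\eta}$ and $\phi^0(u)\equiv\max_iu_i$. The function $\phi=\phi^\eta$ is convex and $1$-Lipschitz in the maximum norm, and $\Lambda^\eta(u)$ is a subgradient at $u$. Since entropy is at most $\log n$,
\begin{equation}
\max_iu_i\le\phi(u)\le\la\Lambda^\eta(u),u\ra+\eta\log n .
\label{eq:phi}
\end{equation}
Put $\rho\equiv\sqrt{2\log n/k}+1/k$. We also use $1/k\le1.21\sqrt{\log n/k}$, valid for $n\ge2$.

\begin{claim}\label{cl:error}
Let $f_1,\dots,f_n$ be $C^2$ functions on $X$ with $|Df_i[h]|\le2$ and $|D^2f_i[h,h]|\le2$ for $h\in X-X$. Then $|\E f_i(w)-f_i(x)|\le1/k$ and $\E\max_i\{f_i(w)-f_i(x)\}\le\rho$.
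\end{claim}

\begin{proof}
The vector $w$ is the average of $k$ independent unit vectors with mean $x$. Replace them by $x$ one at a time. At each step the linear Taylor term has mean zero and the remainder is at most $1/k^2$. This proves the first bound.

Changing one observation changes $f_i(w)$ by at most $2/k$. The bounded differences inequality (McDiarmid, 1989) gives $\E e^{s(f_i(w)-\E f_i(w))}\le e^{s^2/(2k)}$. Hence $\E\max_i\{f_i(w)-\E f_i(w)\}\le(\log n)/s+s/(2k)$ for all $s>0$. Take $s=\sqrt{2k\log n}$ and add the first bound.
\end{proof}

Define $W(x)\equiv\E[\phi(F(w))]$ and $G(x)\equiv W(x)-\la x,F(x)\ra$. By \eqref{eq:phi} and Claim \ref{cl:error}, $W(x)\ge\max_iF_i(x)-1/k$ and $\E\la P(w),F(w)\ra\le\la L(x),F(x)\ra+\rho$. Thus
\begin{equation}
g(x)-\frac1k\le G(x)\le\la L(x)-x,F(x)\ra+\eta\log n+\rho\le g(x)+\eta\log n+\rho .
\label{eq:sandwich}
\end{equation}

\begin{proof}[\bfseries Proof of Proposition \ref{prop:static}]
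By \eqref{eq:sandwich},
\[
g(x)\le\la L(x)-x,F(x)\ra+\eta\log n+4\sqrt{\log n/k}.
\]
The inner product vanishes at an SLE. In a potential game it is the time derivative of the potential, whose range has length at most $2$ by \eqref{eq:norm}.
\end{proof}

\begin{proof}[\bfseries Proof of Lemma \ref{lem:influence}]
For $\eta>0$ and $p=\Lambda^\eta(u)$, we have
\[
\|D\Lambda^\eta(u)z\|_1=\eta^{-1}\sum_ip_i|z_i-\la p,z\ra|\le\|z\|_\infty/\eta .
\]
Since $\|F(w^j)-F(w)\|_\infty\le2/k$, the first bound follows.

Exchangeability of the observations gives $x_jL^j(x)=\E[w_jP(w)]$. Therefore
\[
x_j\iota_j(x)=\bigl\|\E[(w_j-x_j)P(w)]\bigr\|_1\le\E|w_j-x_j|\le\sqrt{x_j/k},
\]
and so $kx_j\iota_j^2\le1$. Adding $\iota_j^2\le4$ gives the second bound.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem \ref{thm:upper}]
Fix $x,y\in X$. Differentiating the product distribution of the sample and then using convexity of $\phi$, we get
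\begin{align*}
DW(x)(y-x)&=k\sum_{j,l}y_jx_l\,\E\bigl[\phi(F(w^j))-\phi(F(w^l))\bigr]\\
&\le\sum_{j,l}y_jx_l\,\E\bigl\la P(w^j),\,k(F(w^j)-F(w^l))\bigr\ra .
\end{align*}
Each point of the segment from $w^l$ to $w^j$ has the form $w+h/k$ with $h\in X-X$. By \eqref{eq:norm},
\[
\bigl\|k(F(w^j)-F(w^l))-DF(w)(e_j-e_l)\bigr\|_\infty\le2/k .
\]
Apply Claim \ref{cl:error} to $f_i=DF_i(\cdot)(e_j-e_l)$. Because $P(w^j)$ is a probability vector,
\begin{align*}
DW(x)(y-x)&\le\sum_jy_j\la L^j(x),DF(x)(e_j-x)\ra+\rho+\frac2k\\
&\le\la L(x),DF(x)(y-x)\ra+2\sum_jy_j\iota_j(x)+\rho+\frac2k .
\end{align*}

We next absorb the influence term. The function in \eqref{eq:H} is $H(x)=\sum_j\psi(x_j)$, where $\psi$ is concave, $\psi(0)=0$, and $\psi'(s)=5/\sqrt{ks+1}$. The stated range of $H$ follows from $\psi(s)\le10\sqrt{s/k}$. Lemma \ref{lem:influence} and the inequality $s\psi'(s)\le\psi(s)$ give
\begin{equation}
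2\sum_jy_j\iota_j(x)\le DH(x)(y-x)+H(x).
\label{eq:absorb}
\end{equation}
By Lemma \ref{lem:influence}, the constant function $4/(k\eta)$ also satisfies \eqref{eq:absorb}. If this constant is below $10\sqrt{n/k}$, let $H$ denote it instead. With $\Psi\equiv G-H$, we obtain
\begin{equation}
D\Psi(x)(y-x)\le\la L(x)-x,DF(x)(y-x)\ra-\la y-x,F(x)\ra+H(x)+\rho+\frac2k .
\label{eq:key}
\end{equation}

Take $y=L(x)$. The first term is nonpositive by stability, and \eqref{eq:sandwich} bounds the second. Hence
\begin{equation}
D\Psi(x)(L(x)-x)\le-\Psi(x)+\delta,\qquad\delta\equiv\eta\log n+2\rho+2/k .
\label{eq:drift}
\end{equation}
Since $\Psi\le g+\delta$, integration gives $\Psi(x(t))\le e^{-t}g(x(0))+\delta$. Finally, $g\le\Psi+H+1/k$ and $\delta+1/k\le\eta\log n+9\sqrt{\log n/k}$.

For $\eta=0$, we used only that $P(w)$ is some mixed best response to $w$, and $\Psi$ does not depend on the selection. So \eqref{eq:drift} holds under any tie-breaking.
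\end{proof}

\begin{proof}[\bfseries Proof of Corollary \ref{cor:ext}]
For (a), let bars denote averages over $(k,\eta)$. Apply \eqref{eq:key} to each pair with the common direction $y=\bar L(x)$, and average. The first term becomes $\la\bar L-x,DF(x)(\bar L-x)\ra\le0$. Averaging \eqref{eq:sandwich} as well gives \eqref{eq:drift} for $\bar\Psi$, $\bar L$, and $\bar\delta$. The rest of the argument is unchanged.

For (b), the state jumps by $(e_i-e_j)/M$ at rate $Mx_jL_i(x)$. Consider second derivatives in the direction $e_i-e_j$. That of $W$ is $k(k-1)$ times an expected second difference of $\phi\circ F$, so its absolute value is at most $4k$. Those of $\la x,F(x)\ra$ and $H$ are bounded by $10$ and $5k$. The generator applied to $\Psi$ thus differs from $D\Psi(x)(L(x)-x)$ by at most $19k/(2M)$. It follows that $\frac d{dt}\E\Psi\le-\E\Psi+\delta+10k/M$, and we conclude as before.
\end{proof}

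\begin{proof}[\bfseries Proof of Theorem \ref{thm:exact}]
Rescale so that $|a_{ij}|\le1$, and let $x^*$ be the equilibrium. It suffices to show that every sequence $(k,\eta_k)$ with $k\to\infty$ has a subsequence along which the conclusion eventually holds. We use three facts.

First, suppose that vector fields converge in $C^1_{\rm loc}$ to a field with a globally asymptotically stable zero whose Jacobian is Hurwitz. Then, for any compact set, the fields eventually have an asymptotically stable zero that attracts this set. Indeed, take a quadratic Lyapunov function for the Jacobian. A small sublevel set is eventually forward invariant, and the flows contract on it in the corresponding norm. Solutions starting in the compact set enter it within a bounded time, by continuous dependence.

Second, let $\Omega$ be symmetric and positive definite on $T$, with $\Omega\mathbf 1=0$. Then $\Omega A$ is Hurwitz on $T$, since $\la h,\Omega^{-1}h\ra$ has derivative $2\la h,Ah\ra<0$ along $\dot h=\Omega Ah$.

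Third, for $\eta>0$ and $u\in T$, Taylor's theorem gives
\begin{equation}
DL(x)u=k\sum_ju_j\E[P(w^j)]=\E[D\Lambda^\eta(Aw)Au]+O\bigl(\|u\|/(k\eta^2)\bigr).
\label{eq:DL}
\end{equation}

\head{The case $\eta_k\to\eta\in(0,\infty]$}
By \eqref{eq:DL}, $L$ converges in $C^1(X)$ to $\Lambda^\eta(A\,\cdot)$, read as a constant map if $\eta=\infty$. In a stable game the logit dynamic has a globally asymptotically stable interior rest point (Hofbauer and Sandholm, 2007). Its Jacobian is $\Omega A-I$ with $\Omega$ as above, or $-I$ if $\eta=\infty$. The first fact applies on the forward invariant set $X$.

\head{The case $\eta_k\to0$}
Let $\sigma_k\equiv\eta_k+k^{-1/2}$, and pass to a subsequence with $a_k\equiv\eta_k/\sigma_k\to a\in[0,1]$. For $u\in T$, stability gives
\[
g(x^*+u)\ge\omega(u)\equiv\max_i(Au)_i-\la x^*,Au\ra .
\]
For $u\ne0$, strict stability prevents $Au$ from being a constant vector, so $\omega(u)>0$. As $\omega$ is positively homogeneous and $B=O(\sigma_k)$, Theorem \ref{thm:upper} shows that $h\equiv(x-x^*)/\sigma_k$ eventually enters a compact set independent of $k$ and of the initial state.

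In time $t/\sigma_k$, the dynamic is $h'=Q_k(h)-x^*-\sigma_kh$, where
\[
Q_k(h)=\E\bigl[\Lambda^{a_k}\bigl(A(h+(1-a_k)U)\bigr)\bigr],\qquad U\equiv\sqrt k(w-x).
\]
We take limits by the method of Osawa (2026, Lemma 1), now including $a=0$ and $a=1$. Along any convergent sequence of points $h$, the vector $U$ is bounded in $L^2$ and converges in law to a centered Gaussian $U^*$ that is nondegenerate on $T$. The projection of $AU^*$ on $T$ is also nondegenerate, so ties have probability zero. Hence $Q_k$ converges locally uniformly to
\[
Q(h)\equiv\nabla\Phi(Ah),\qquad\Phi(z)\equiv\E\bigl[\phi^a(z+(1-a)AU^*)\bigr].
\]
The derivatives converge locally uniformly too. For $a<1$, this follows from the score identity
\[
DQ_k(h)u=(1-a_k)^{-1}\E\Bigl[P(w)\sum_ju_jU_j/x_j\Bigr]
\]
and uniform integrability. For $a=1$, it follows from \eqref{eq:DL}, because $\sigma_k/(k\eta_k^2)\to0$.

The Hessian of $\Phi$ annihilates $\mathbf 1$ and is positive definite on $T$. For $a>0$ this is inherited from $\phi^a$. For $a=0$, its off-diagonal entries are negative, since the Gaussian density is positive on the boundary between any two best response regions. Thus $\Phi(Ah)-\la x^*,Ah\ra$ is strictly convex on $T$, and it is coercive because it is at least $\omega(h)$. Along $h'=Q(h)-x^*$, its derivative is $\la Q-x^*,A(Q-x^*)\ra$. This is negative unless $Q(h)=x^*$, which holds exactly at the unique minimizer. The minimizer is therefore globally asymptotically stable, and its Jacobian is Hurwitz by the second fact. The first fact completes the proof.
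\end{proof}

\head{Notation for Theorem \ref{thm:wave}}
Fix the constants
\[
K\equiv\kappa^2=10^4,\qquad\epsilon\equiv10^{-11},\qquad\underline m\equiv e^{-2K},\qquad\zeta\equiv\underline m/32 .
\]
Let $q\equiv k/N$, and let $\dist$ denote distance on the circle of bids. A state is \emph{balanced} if $x_{j,\alpha}=2^{-d}y_j$ for all $(j,\alpha)$. Let $\bar x$ be the balanced state with the same bid shares as $x$.

In a sample, let $Z_j$ be the number of observations with bid $j$, and let $Y_j\in\mathbb Z^d$ be the sum of their coin vectors. Put $\hat m_j\equiv Z_j/q$ and $\xi_j\equiv\|Y_j\|_1/(d\sqrt{Z_j})$. Ratios with $Z_j=0$ are read as zero. The inferred payoff of $(j,\alpha)$ is
\begin{equation}
\frac\lambda Nv_j(\hat m)+\frac{\la\alpha,JY_j\ra}{kd}.
\label{eq:inferred}
\end{equation}
Its maximum over $\alpha$ is $(\lambda/N)\hat V_j$, where
\[
\hat V_j\equiv v_j(\hat m)+\Pi_j,\qquad\Pi_j\equiv\kappa\sqrt{\frac\pi2}\,\frac{\|Y_j\|_1}{d\sqrt q}.
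\]
Let $\hat b_j$ be the probability of choosing bid $j$ given the sample, and let $b_j(x)\equiv\E[\hat b_j]$.

The proof has three ingredients. Claim \ref{cl:choice} shows that choices at balanced states follow the virtual payoff \eqref{eq:V}. Claim \ref{cl:front} shows that such choices sustain a wave. Claim \ref{cl:coins} controls departures from balance.

\begin{claim}\label{cl:choice}
There are absolute constants $d$ (even), $q_0\ge1$, and $\eta_0>0$ such that the following hold whenever $q\ge q_0$, $0\le\eta\le\eta_0/\sqrt{Nk}$, and $x$ is balanced with $\max_lm_l\le2K$.
\begin{enumerate}
\item If $p=\dist(i,j)\ge1$ and $V_i-V_j\ge p$, then $b_j(x)\le\epsilon^p/2$.
\item If $m_j\ge\underline m$, then $\E[\hat b_j\xi_j^2]\le\frac34b_j(x)+\zeta\sqrt{b_j(x)}$.
\end{enumerate}
\end{claim}

\begin{proof}
Limits in this proof are taken as $d,q\to\infty$. They are uniform in $N$ and in the state.

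Given $Z_j$, the coordinates of $Y_j$ are independent simple random walks of length $Z_j$. By Stirling's formula, each has mean absolute value $\sqrt{2Z_j/\pi}+O(1)$. So $\|Y_j\|_1/(d\sqrt q)$ has conditional mean $\sqrt{2\hat m_j/\pi}+O(q^{-1/2})$ and conditional variance at most $\hat m_j/d$. Moreover,
\[
\E\bigl(\sqrt{\hat m_j}-\sqrt{m_j}\bigr)^2\le\operatorname{Var}(\hat m_j)/m_j\le1/q
\]
if $m_j>0$, and $\hat m_j=0$ otherwise. Hence $\Pi_j-\kappa\sqrt{m_j}\to0$ in probability. For $0\le s\le\sqrt q$, Jensen's inequality gives
\[
\E e^{s\|Y_j\|_1/(d\sqrt q)}\le\E e^{s|Y_{j,1}|/\sqrt q}\le2\bigl(1+y_j(\cosh(s/\sqrt q)-1)\bigr)^k\le2e^{2Ks^2}.
\]
By uniform integrability,
\begin{equation}
\E e^{s(\Pi_j-\kappa\sqrt{m_j})}\to1\qquad\text{for every fixed }s\in\R.
\label{eq:mgf}
\end{equation}

\emph{Part (a).} Let $\Gamma\equiv1+\log(8/\epsilon)$, and let $\Delta$ be the error made in $v_j-v_i$ when $m$ is replaced by $\hat m$. By \eqref{eq:diff}, $\Delta=\pm\sum_lc_l(\hat m_l-m_l)$, where $c_l\in\{1,2\}$ on a shortest arc between $i$ and $j$ and $c_l=0$ elsewhere. So $\pm q\Delta$ is the centered sum of $k$ independent variables in $[0,2]$. Each has second moment at most $4(p+1)\cdot2K/N\le16Kp/N$. Using $e^z\le1+z+z^2$ for $|z|\le1$, we get for large $q$ that
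\[
\E e^{3\Gamma\Delta}\le\exp(144K\Gamma^2p/q)\le e^p .
\]
Take $d$ and $q_0$ so large that the expectations in \eqref{eq:mgf} are at most $2$ for $s=\pm3\Gamma$. H\"older's inequality then gives
\[
\E e^{\Gamma(\hat V_j-\hat V_i)}\le e^{-\Gamma p}(4e^p)^{1/3}\le2(\epsilon/8)^p .
\]

In units of $\lambda/N$, the noise level is $\eta'=\kappa\sqrt{\pi/2}\,\eta\sqrt{Nk}$. After $d$ is fixed, choose $\eta_0$ so that $d\Gamma\eta'\le1$. For $\eta>0$,
\[
\hat b_j\le\hat b_j^{\,\Gamma\eta'}\le\bigl(2^de^{(\hat V_j-\hat V_i)/\eta'}\bigr)^{\Gamma\eta'}\le2e^{\Gamma(\hat V_j-\hat V_i)} .
\]
The final bound also holds for $\eta=0$, since then $\hat b_j>0$ requires $\hat V_j\ge\hat V_i$. Thus $b_j\le4(\epsilon/8)^p\le\epsilon^p/2$.

\emph{Part (b).} If $m_j\ge\underline m$, then $Z_j\to\infty$ in probability. The conditional variance of $\xi_j$ is at most $1/d$, so $\xi_j^2\to2/\pi<3/4$ in probability. Jensen's inequality and the eighth moment of a simple random walk give $\E\xi_j^8\le105$. Hence $\E[(\xi_j^2-3/4)_+^2]\le\zeta^2$ for large $d$ and $q_0$. Now use the Cauchy--Schwarz inequality and $\hat b_j^2\le\hat b_j$.
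\end{proof}

In the time variable $s=Nt$, the bid masses satisfy $m_j'=b_j-m_j/N$. For $1\le p\le N-1$, let
\[
\ell_p\equiv2K\sum_{r=1}^{p-1}\bigl(\epsilon^r+\epsilon^{N-1-r}\bigr)<10^{-6}.
\]
Say that $m$ has a \emph{front} at bid $f$ if $|m_f-K/10|<1$ and
\begin{equation}
0.99Ke^{-1.01K(p-1)/N}<m_{f-p}<1.01Ke^{-0.99K(p-1)/N}+\ell_p\qquad(1\le p\le N-1).
\label{eq:front}
\end{equation}
This is an open condition. To satisfy it, take $m_f=K/10$ and $m_{f-p}=c_Ne^{-K(p-1)/N}$, with $c_N$ determined by $\sum_jm_j=N$. As $N\to\infty$, $c_N\to K/(1-e^{-K})\in(0.99K,1.01K)$. Fix an integer $N_0\ge2K^2$ such that fronts exist for all $N\ge N_0$.

\begin{claim}\label{cl:front}
Let $N\ge N_0$, and let $m(0)$ have a front. Suppose that at all times $s\in[0,\bar s)$, where $\bar s\le\infty$,
\begin{equation}
\max_lm_l\le2K\ \text{ and }\ V_i-V_j\ge\dist(i,j)\ge1\quad\Longrightarrow\quad b_j\le\epsilon^{\dist(i,j)}.
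\label{eq:follow}
\end{equation}
Then $[0,\bar s)$ splits into consecutive stages with lengths in $[0.99K,1.01K]$, except that a last stage may be shorter. Each stage begins with a front, which advances by one bid per stage. Throughout the stage with front $f$, we have $\underline m\le m_j\le2K$ for all $j$, and
\begin{equation}
v_f-v_{f-p}\ge p,\qquad V_f-V_{f-p}\ge p,\qquad V_{f+1}-V_{f+1+p}\ge p\qquad(1\le p\le N/2).
\label{eq:peak}
\end{equation}
\end{claim}

\begin{proof}
It suffices to treat one stage, starting at $s=0$ with a front at $f$. By \eqref{eq:front}, initially $\max_lm_l<1.01K+1$, and $m_{f+1+p}<2\cdot10^{-6}$ for $0\le p\le N/2$. Let $[0,s^*)$ be the largest initial subinterval of $[0,\min\{2K,\bar s\})$ on which
\begin{equation}
m_{f+1}<K/10,\qquad m_{f+1+p}<10^{-5}\quad(1\le p\le N/2),\qquad\max_lm_l<2K .
\label{eq:boot}
\end{equation}

\emph{Step 1: bids other than $f$ and $f+1$ are rarely chosen.}
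Over a period of length $2K$, each mass retains at least a fraction $e^{-2K/N}\ge1-1/K$ of its value. So on $[0,s^*)$ we have $m_f\ge K/11$ and $m_j\ge\underline m$ for all $j$. Since the lower bound in \eqref{eq:front} is decreasing, for $1\le p\le N/2$,
\[
\frac1p\sum_{r=1}^pm_{f-r}\ge\Bigl(1-\frac1K\Bigr)\frac2N\int_0^{N/2}0.99Ke^{-1.01Kr/N}\,dr\ge\frac32 .
\]
Summing \eqref{eq:diff} gives
\[
v_f-v_{f-p}=m_f+m_{f-p}+2\sum_{r=1}^{p-1}m_{f-r}-2p\ge m_f+m_{f-p}+p-3 .
\]
This proves the first inequality in \eqref{eq:peak}. The second follows because $m_f+\kappa\sqrt{m_f}\ge K/4+3$, while $z-\kappa\sqrt z\ge-K/4$ for all $z\ge0$. For the third, \eqref{eq:diff} and \eqref{eq:boot} give
\[
V_{f+1}-V_{f+1+p}\ge\bigl(\kappa\sqrt{m_{f+1}}-m_{f+1}\bigr)+2p-2p\cdot10^{-5}-\kappa\sqrt{10^{-5}}\ge p .
\]
By \eqref{eq:follow}, both $b_{f-p}$ and $b_{f+1+p}$ are at most $\epsilon^p$ for $1\le p\le N/2$. These bids include all bids other than $f$ and $f+1$. Hence each of them gains at most $2K\epsilon$ in mass, and
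\begin{equation}
b_f+b_{f+1}\ge1-4\epsilon,\qquad b_{f-p}\le\epsilon^p+\epsilon^{N-1-p}\quad(1\le p\le N-2).
\label{eq:leak}
\end{equation}

\emph{Step 2: agents leave $f$ when $m_f$ is close to $K$.} We have
\[
V_{f+1}-V_f=\bigl(m_f-\kappa\sqrt{m_f}\bigr)+\bigl(m_{f+1}+\kappa\sqrt{m_{f+1}}\bigr)-2 .
\]
For $z\ge K$, $z-\kappa\sqrt z\ge(z-K)/2$. So if $m_f\ge K+6$, the difference is at least $1$ and $b_f\le\epsilon$. Therefore $m_f\le K+7$ on $[0,s^*)$.

If instead $m_f\le K$ and $m_{f+1}\le10^{-5}$, the difference is at most $-1$ and $b_{f+1}\le\epsilon$. Thus, until $m_f$ first reaches $K$, we have $m_{f+1}\le2\cdot10^{-6}+2K\epsilon<10^{-5}$.

\emph{Step 3: the front advances.}
By Steps 1 and 2, the last two conditions in \eqref{eq:boot} hold with uniform slack on $[0,s^*)$. By \eqref{eq:leak}, the derivative of $m_f+m_{f+1}$ lies in $[1-4\epsilon-4K/N,1]\subset[0.999,1]$. This sum increases by at most $K+8$, so $s^*<1.01K$.

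Unless $s^*=\bar s$, it follows that $m_{f+1}(s^*)=K/10$. By Step 2, $m_f$ reached $K$ earlier, so $K-1\le m_f(s^*)\le K+7$. The sum has then increased by at least $K-3$, which gives $s^*>0.99K$.

It remains to verify \eqref{eq:front} for the front $f+1$ at time $s^*$. The case $p=1$ is the bound on $m_f(s^*)$. For $1\le p\le N-2$, \eqref{eq:leak} gives
\[
e^{-1.01K/N}m_{f-p}(0)\le m_{f-p}(s^*)\le e^{-0.99K/N}m_{f-p}(0)+\ell_{p+1}-\ell_p .
\]
This turns the old inequalities with index $p$ into the new ones with index $p+1$.
\end{proof}

For nonempty $I\subseteq\{1,\dots,d\}$, let $\chi_I(\alpha)\equiv\prod_{r\in I}\alpha_r$ and $h_{j,I}(x)\equiv\sum_\alpha\chi_I(\alpha)x_{j,\alpha}$. Then
\[
x_{j,\alpha}=2^{-d}\Bigl(y_j+\sum_Ih_{j,I}\chi_I(\alpha)\Bigr).
\]
So $(y,h)$ are linear coordinates, in which balance means $h=0$. Write $h_j\equiv(h_{j,I})_I$ and $\|h\|\equiv\max_j\|h_j\|_2$.

\begin{claim}\label{cl:coins}
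If all bid shares are positive, then $h_j(L(x))=\Theta_j(\bar x)h_j+O(\|h\|^2)$, where the matrix $\Theta_j(\bar x)$ satisfies
\[
\la z,\Theta_j(\bar x)z\ra\le y_j^{-1}\,\E_{\bar x}[\hat b_j\xi_j^2]\,\|z\|_2^2\qquad\forall z .
\]
The remainder is uniform in $x$ for fixed parameters.
\end{claim}

\begin{proof}
By \eqref{eq:inferred}, $\hat b_j$ depends only on the counts $Z_l$ and the absolute values $|Y_{l,r}|$, and it is symmetric in the coordinates of $Y_j$. Given the sample and the chosen bid $j$, the chosen coins are independent with means $\mu((JY_j)_r)$. Here $\mu(z)=\tanh(z/(kd\eta))$, or $\mu=\sgn$ if $\eta=0$. Hence
\[
h_{j,I}(L(x))=\E\Bigl[\hat b_j\prod_{r\in I}\mu((JY_j)_r)\Bigr].
\]
At a balanced state, given the counts and absolute values, the signs of the nonzero $Y_{l,r}$ are independent and symmetric. The expectation therefore vanishes at $h=0$.

At $h=0$, the derivative of the log-likelihood of the sample with respect to $h_{l,I'}$ is $y_l^{-1}\sum\chi_{I'}(\beta)$, summed over the observations $(l,\beta)$ with bid $l$. Given all counts and coin sums, the coordinates of such a $\beta$ are independent with means $Y_{l,r}/Z_l$. Thus
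\[
\frac{\partial\, h_{j,I}(L(x))}{\partial h_{l,I'}}\Big|_{h=0}
=\frac1{y_l}\E_{\bar x}\Bigl[\hat b_jZ_l\prod_{r\in I}\mu((JY_j)_r)\prod_{r\in I'}\frac{Y_{l,r}}{Z_l}\Bigr].
\]
By sign symmetry, this is zero unless $l=j$ and $I'$ is the image of $I$ under the swaps $2r-1\leftrightarrow2r$. On the sets of size $p$, the derivative $\Theta_j$ is therefore a signed permutation matrix multiplied by
\[
\nu_p\equiv\frac1{y_j}\E_{\bar x}\Bigl[\hat b_jZ_j\prod_{r=1}^p\frac{\mu(|Y_{j,r}|)\,|Y_{j,r}|}{Z_j}\Bigr].
\]
For $p=1$ the block is $\nu_1J$. It is skew-symmetric and contributes nothing to the quadratic form. For $p\ge2$, each factor in the product lies in $[0,1]$, so
\[
0\le y_j\nu_p\le\E_{\bar x}\bigl[\hat b_j|Y_{j,1}||Y_{j,2}|/Z_j\bigr]\le\E_{\bar x}[\hat b_j\xi_j^2].
\]
The last step uses symmetry and the fact that the average of $z_rz_{r'}$ over pairs $r\ne r'$ is at most the squared average of the $z_r$. The remainder is uniform because $L$ is a polynomial.
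\end{proof}

\begin{proof}[\bfseries Proof of Theorem \ref{thm:wave}]
Fix $N$, $k$, and $\eta$ as in the statement. By uniform continuity, there is $\theta>0$ such that $\|h\|\le\theta$ implies $|b_j(x)-b_j(\bar x)|\le\epsilon^N/2$ for all $j$. By Claim \ref{cl:choice}(a), condition \eqref{eq:follow} then holds whenever $\|h\|\le\theta$.

Consider a solution that starts with a front and with $\|h(0)\|<\theta$. Let $\bar t\le\infty$ be the first time at which $\|h\|=\theta$. Claim \ref{cl:front} applies with $\bar s=N\bar t$. We show that $\bar t=\infty$ if $\theta$ and $\|h(0)\|$ are small enough.

\head{The coins remain nearly balanced}
On $[0,\bar t)$, we have $y_j\ge\underline m/N$ and $b_j(\bar x)=b_j(x)+O(\|h\|)$. Claims \ref{cl:choice}(b) and \ref{cl:coins} therefore give, almost everywhere,
\begin{equation}
\frac d{dt}\|h_j\|_2\le(\gamma_j-1)\|h_j\|_2+C_1\|h\|^2,\qquad
\gamma_j\equiv\frac{3b_j(x)}{4y_j}+\frac{\zeta\sqrt{b_j(\bar x)}}{y_j}.
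\label{eq:transverse}
\end{equation}
The constant $C_1$ does not depend on $\theta$ or on the solution.

Fix $t'<t<\bar t$. Since $\dot y_j=b_j(x)-y_j$,
\[
\int_{t'}^t\frac{b_j(x)}{y_j}\le t-t'+\log(2K/\underline m).
\]
For the second term of $\gamma_j$, note that $dt/y_j=ds/m_j$. During $N$ consecutive stages, bid $j$ occupies each position relative to the front once. By \eqref{eq:peak} and Claim \ref{cl:choice}(a), the integral of $\sqrt{b_j(\bar x)}\,ds$ over these stages is at most
\[
1.01K\Bigl(2+2\sum_{p\ge1}\epsilon^{p/2}\Bigr)\le3K .
\]
At most $(t-t')/(0.99K)+2$ such groups of stages cover $[t',t]$. Hence
\[
\int_{t'}^t\frac{\zeta\sqrt{b_j(\bar x)}}{y_j}\le\frac{4(t-t')+6K}{32}.
\]
Together, these bounds give $\int_{t'}^t(\gamma_j-1)\le C_2-(t-t')/8$ for an absolute constant $C_2>0$. Integrating \eqref{eq:transverse}, we obtain
\[
\|h(t)\|\le e^{C_2}\bigl(\|h(0)\|+8C_1\theta^2\bigr)\qquad\forall t<\bar t .
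\]
Choose $\theta$ so small that $8C_1e^{C_2}\theta\le1/4$. If $\|h(0)\|<e^{-C_2}\theta/4$, then $\|h(t)\|\le\theta/2$ on $[0,\bar t)$, which forces $\bar t=\infty$. The states that have a front and satisfy this bound form a nonempty relatively open set. From each of them, the conclusions of Claim \ref{cl:front} hold forever.

\head{Part (a)}
The game is zero-sum, so $g(x)$ is the largest payoff at $x$. Averaging over an agent's own coins gives $g(x)\ge(\lambda/N)\max_iv_i$. By \eqref{eq:diff} and \eqref{eq:peak},
\[
N\max_iv_i=\sum_j\bigl(\max_iv_i-v_j\bigr)\ge\sum_{p=1}^{\lfloor N/2\rfloor}p\ge\frac{N^2}{10}.
\]
Thus $g(x)\ge\lambda/10\ge\sqrt{N/k}/2000$.

\head{Part (b)}
By \eqref{eq:front}, the $\lfloor N/3\rfloor$ bids immediately behind a front have total share at least $\frac{0.99}{1.01}(1-e^{-K/4})>0.9$. The $\lfloor N/3\rfloor$ bids immediately ahead of it have total share below $10^{-6}$. The front visits every bid infinitely often.
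\end{proof}

\begin{proof}[\bfseries Proof of Theorem \ref{thm:rate}]
Write $r\equiv\min\{1/(k\eta),\sqrt{n/k}\}$. The arithmetic--geometric mean inequality and $\log n\le n$ give
\begin{equation}
\sqrt{\log n/k}\le\eta\log n+r .
\label{eq:amgm}
\end{equation}
Hence $B\le19(\eta\log n+r)$. Since $B$ increases with $n$ and $g\le2$, the upper bound follows from Theorem \ref{thm:upper}.

For the lower bound we use two zero-sum games. In the first, needed only for $\eta>0$, let $a_{ij}=u_i-u_j$, where $u_1=\min\{1,\eta\log n\}$ and $u_i=0$ for $i\ne1$. Choice does not depend on the sample, and $L_1\le n/(2n-1)\le2/3$. From every initial state, the gap $u_1(1-x_1)$ converges to a limit of at least $\frac13\min\{1,\eta\log n\}$.

The second game is \eqref{eq:game}. Let $n_0\equiv N_0\max\{2^d,q_0\}$ and
\[
N^*\equiv\min\bigl\{n/2^d,\ k/q_0,\ \eta_0^2/(k\eta^2)\bigr\}.
\]
If $N^*\ge N_0$, Theorem \ref{thm:wave} applies with $N=\lfloor N^*\rfloor\ge N^*/2$. It gives a gap of at least an absolute constant times $\min\{1,r\}$. One of the two games then has a gap of at least a constant times $R$.

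If $N^*<N_0$, then $n,k\ge n_0$ forces $\eta_0^2/(k\eta^2)<N_0$. Hence $r\le1/(k\eta)<N_0\eta/\eta_0^2$, and the first game suffices.
\end{proof}

\begin{proof}[\bfseries Proof of Corollary \ref{cor:samples}]
Part (a) follows from Theorem \ref{thm:rate} and $R(n,k,0)=\min\{1,\sqrt{n/k}\}$. For part (b), \eqref{eq:amgm} gives $R\ge\min\{1,\sqrt{\log n/k}\}$ for every $\eta$, while $B\le13\sqrt{\log n/k}$ at $\eta=2/\sqrt{k\log n}$.
\end{proof}

\end{document}
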